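\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ind}{\mathbf 1}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\LF}{\mathcal F}
\newcommand{\LH}{\mathcal H}
\newcommand{\LK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ns}{\mathsf N}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\wick}[1]{\,{:}#1{:}\,}

\title{A martingale proof of the Wick power expansion for first passage sets of the 2D GFF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
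Lupu proved that the $\varepsilon$-neighborhoods, measured by conformal radius, of a
first passage set of the two-dimensional Gaussian free field have an $L^2$ asymptotic
expansion in half-integer powers of $1/|\log\varepsilon|$. Its coefficients are the odd
Wick powers of the field, conditioned on the set. We give a short proof of this theorem,
in all three of its forms. Along an increasing sequence of two-valued sets, the error term
is a martingale which is an explicit Taylor remainder for the heat equation. Its increments
at two points decorrelate as soon as the points are separated, and the time of separation
is controlled by the Green's function.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The continuum Gaussian free field (GFF) in dimension $2$ has no values at points, yet
several of its level sets have been given a rigorous meaning. Aru, Sep\'ulveda and Werner
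\cite{ASW} built the \textit{two-valued sets} (TVS), which play the role of the exit times
of a Brownian motion from an interval. By sending one end of the interval to infinity, Aru,
Lupu and Sep\'ulveda \cite{ALS1,ALS2} obtained the \textit{first passage sets} (FPS). An FPS
has zero area, but the field puts a positive measure on it. This measure was identified in
\cite{ALS1} as a Minkowski content in the gauge $|\log r|^{1/2}r^2$.

\bigskip

Lupu \cite{Lupu} extended this first order statement to all orders. Let $\Phi$ be a GFF with
boundary value $v>0$ on a bounded simply connected domain $D$, and let $A$ be its FPS of
level $0$. With $\CR$ standing for the conformal radius, set
\begin{displaymath}
\psi_{m,A}=\E\big[\wick{\Phi^m}\big|A\big],
\qquad
\Ns_\varepsilon(A)=\{z\in D\setminus A \mid \CR(z,D\setminus A)<\varepsilon\CR(z,D)\}.
\end{displaymath}
The main theorem of \cite{Lupu} has three parts. The first is below, and the other two are
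stated in Section \ref{Subsec pres}.

\begin{thm}[Lupu; Theorem \ref{Thm main}]
For every $N\geq0$ and $\eta>0$, as $\varepsilon\to0$,
\begin{displaymath}
\ind_{\Ns_\varepsilon(A)}=\frac{1}{\sqrt{2\pi}}\sum_{k=0}^N\frac{(-1)^k}{2^kk!(k+1/2)}\,
\frac{\psi_{2k+1,A}}{\big(\frac1{2\pi}|\log\varepsilon|\big)^{k+1/2}}
+O\big(|\log\varepsilon|^{-(N+3/2)}\big),
\end{displaymath}
where the error is measured in $L^2(d\PP,\sigma(\Phi),H^{-\eta}(\C))$.
\end{thm}

This is the GFF counterpart of Le Gall's expansion of the planar Wiener sausage
\cite{LeGall}. The only proof we know of is that of \cite{Lupu}. It conditions on one TVS
$A_{0,b}$, splits the error into six terms, and tunes $b$ and a cutoff scale as functions of
$\varepsilon$. The bounds on these terms use the law of the extremal distance between a TVS
loop and $\partial D$ \cite{ALS3}, Gr\"otzsch's theorem, a Beurling type estimate on the
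Green's function, and the fact that $\psi_{2k+1,A}$ is supported on $A$.

\bigskip

The proof given here needs none of these, and has no parameter to tune. We fix $\varepsilon$
and condition the \textit{whole} error term on the successive sets $A_{0,v+2\lambda n}$,
$n\geq1$, where $2\lambda$ is the height gap. The resulting martingale is, at each point,
the Taylor remainder of a solution of the heat equation. Hence its $n$-th increment has size
$|\log\varepsilon|^{-(N+3/2)}$ times a power of $n$. The increments at two points contribute
to the covariance only while the points lie in the same hole. The probability of this decays
geometrically in $n$, because each step spent in the same hole uses up a fixed amount of the
Green's function. Adding the squared norms of the increments gives the theorem. The other two
parts come from the same computation with a deterministic shift of the variance.

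\bigskip

Several ingredients are borrowed. From \cite[Sections 4.4, 5.2 and 5.4]{Lupu} we take the idea
of conditioning on a TVS, the form of the conditional expectations (Lemma \ref{Lem cond}), and
the remark that different holes do not contribute to covariances. Lemma \ref{Lem Taylor} is a
truncated substitute for the reexpansion identity of that paper, and belongs to the classical
theory of heat polynomials \cite{RW}. Lemma \ref{Lem hole} rests on the known relation between
the Green's function and the number of CLE$_4$ loops around two points. This relation appears
in Miller, Watson and Wilson \cite{MWW}, who bound the moments of that number in order to
construct the nesting field. The cosine identity in the proof of Lemma \ref{Lem cond} is the
one behind the study of TVS through imaginary chaos \cite{SSV}. All three lemmas are proved
below, and no result of \cite{Lupu} is used.

\subsection*{Organization of the article}
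Section \ref{Sec prelim} recalls the facts on Wick powers, TVS and FPS that we take from the
literature. Section \ref{Sec estimates} contains the Taylor estimate and the estimate on holes.
In Section \ref{Sec expansion} we state the full theorem and prove it.

\section{Preliminaries}
\label{Sec prelim}

\subsection{Hermite polynomials}

Define the polynomials $Q_m$ by
\begin{equation}
\label{Eq Q}
\sum_{m\geq0}\frac{\gamma^m}{m!}Q_m(x,u)=e^{\gamma x-\gamma^2u/2},
\qquad\text{so that}\qquad
Q_m(x,u)=\sum_{0\leq j\leq m/2}c_{m,j}\,x^{m-2j}u^j,
\end{equation}
with $c_{m,j}=(-1)^j m!/(2^jj!(m-2j)!)$. The generating function shows that
$\partial_uQ_m=-\frac12\partial_x^2Q_m$ and that, for any Gaussian variable $Y$,
\begin{equation}
\label{Eq change var}
Q_m(x,u+s)=\sum_{0\leq j\leq m/2}c_{m,j}\,s^jQ_{m-2j}(x,u),
\qquad
\E[Q_m(Y,u)]=Q_m(\E[Y],u-\Var Y).
\end{equation}

\subsection{Wick powers of the Gaussian free field}
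\label{Subsec Wick}

Throughout, $D\subset\C$ is a non-empty bounded simply connected domain, and $G_D$ is its
Dirichlet Green's function, normalized by $G_D(z,w)\sim\frac1{2\pi}\log|z-w|^{-1}$. The field
$\Phi$ is a GFF with covariance $G_D$ and constant boundary value $v>0$. Functions and fields
are extended by $0$ outside their domain. Since
$0\leq G_D(z,w)\leq\frac1{2\pi}\log(\diam(D)/|z-w|)$ on $D^2$, the function $G_D$ is in
$L^p(\C^2)$ for every finite $p\geq 1$.

Let $\LH$ be the Hilbert space $L^2(d\PP,\sigma(\Phi),H^{-\eta}(\C))$. Its norm decreases with
$\eta$, so we may and do assume $\eta\in(0,1)$. The space $L^2(d\PP\otimes d^2z)$ embeds
continuously into $\LH$, and for a real element $f$ of it,
\begin{equation}
\label{Eq kernel}
\Vert f\Vert_{\LH}^2=\int_{\C^2}\E[f(z)f(w)]\,\LK_\eta(z-w)\,d^2z\,d^2w .
\end{equation}
Here $\LK_\eta$ is the Bessel potential \cite{AS61}. It is positive, integrable, and bounded by
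a constant times $|z|^{2\eta-2}$. In particular it is locally in $L^p$ for some $p>1$. Put
$\LL=\bigcap_{1\leq p<\infty}L^p(D)$. By H\"older's inequality,
\begin{equation}
\label{Eq Holder}
\int_{D^2}|g(z)g(w)|\,(1+G_D(z,w))^{\beta}\,\LK_\eta(z-w)\,d^2z\,d^2w<+\infty
\qquad\text{for all } g\in\LL,\ \beta\geq0.
\end{equation}

Let $(\rho_r)_{r>0}$ be the usual smooth, non-negative, compactly supported mollifiers, and set
$\Phi_r=\Phi*\rho_r$ and $\wick{\Phi_r^m}=Q_m(\Phi_r,\Var\Phi_r)$. For $m\geq1$, the Wick power
$\wick{\Phi^m}$ is the limit of $\wick{\Phi_r^m}$ in $\LH$ as $r\to0$ \cite{Simon}. The same
construction defines its product with a deterministic $g\in\LL$:
\begin{equation}
\label{Eq weighted}
g\wick{\Phi^m}=\lim_{r\to0}\,g\wick{\Phi_r^m}\quad\text{in }\LH,
\qquad
g\,\psi_{m,A}=\E\big[g\wick{\Phi^m}\big|A\big].
\end{equation}
Indeed, by Wick's formula, $\E[\wick{\Phi_r^m}(z)\wick{\Phi_{r'}^m}(w)]$ is a polynomial in
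the mollifications of $v^2\ind_{D^2}$ and $G_D$. As $r,r'\to0$, it converges in every
$L^p(\C^2)$, $p<\infty$, to
$\ind_{D^2}\sum_{j=0}^m\binom mj^2j!\,v^{2(m-j)}G_D^j$.
By \eqref{Eq kernel} and H\"older's inequality, the family in \eqref{Eq weighted} is Cauchy, and
its limit is continuous in $g\in L^p(D)$ for $p$ large. So \eqref{Eq weighted} is the continuous
extension of the ordinary product by functions in $\mathcal C_c^\infty(D)$. As the limiting kernel
vanishes outside $D^2$, we also have $\ind_D\wick{\Phi^m}=\wick{\Phi^m}$.

\subsection{Two-valued sets and first passage sets}

Let $B\subset\overline D$ be closed, connected and contain $\partial D$. We call \textit{holes} of
$B$ the connected components of $D\setminus B$; they are simply connected. For $z\in D\setminus B$,
put
\begin{displaymath}
V_B(z)=\frac1{2\pi}\log\frac{\CR(z,D)}{\CR(z,D\setminus B)}.
\end{displaymath}
The non-negative function $G_D-G_{D\setminus B}$ extends continuously to $(z,z)$, with value
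$V_B(z)$. The height gap is $2\lambda=\sqrt{\pi/2}$.

\begin{thm}[Aru-Sep\'ulveda-Werner \cite{ASW}; see also \cite{AS18}]
\label{Thm TVS}
Let $a<v<b$ with $b-a\geq2\lambda$. The TVS $A_{a,b}$ is a closed connected set containing
$\partial D$, which a.s.\ avoids any fixed point of $D$. Each of its holes carries a label, $a$ or
$b$; denote by $\ell_{a,b}$ the resulting function. The pair $(A_{a,b},\ell_{a,b})$ is determined
by $\Phi$, and has the following properties.
\begin{enumerate}
\item Given $(A_{a,b},\ell_{a,b})$, the field $\Phi-\ell_{a,b}$ is a sum of independent GFFs with
$0$ boundary value, one in each hole.
\item If $a'\leq a$ and $b'\geq b$, then $A_{a,b}\subset A_{a',b'}$. The set $A_{a',b'}$ and its
labels are obtained by adding, in each hole $O$ of $A_{a,b}$, the TVS of levels $a',b'$ of
$\Phi|_O$. Nothing is added if the label of $O$ is $a'$ or $b'$.
\item (Miller-Sheffield coupling.) Given the CLE$_4$ gasket $A_{v-2\lambda,v+2\lambda}$, the labels
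of its holes are independent and uniform on $\{v-2\lambda,v+2\lambda\}$.
\end{enumerate}
\end{thm}

The iteration in (2) is the standard consequence of the uniqueness of TVS
\cite[Proposition 2]{ASW}. Next, let $T_0$ be the hitting time of $0$ by a standard linear Brownian
motion, which starts from $x$ under $\PP_x$.

\begin{thm}[Aru-Lupu-Sep\'ulveda \cite{ALS1}]
\label{Thm FPS}
The FPS $A$ of level $0$ is the closure of $\bigcup_bA_{0,b}$. For every $z\in D$, a.s.\
$z\notin A$, and $V_A(z)$ has the law of $T_0$ under $\PP_v$.
\end{thm}

For $n\geq1$, we write
\begin{displaymath}
b_n=v+2\lambda n,\quad A_n=A_{0,b_n},\quad\ell_n=\ell_{0,b_n},\quad V_n=V_{A_n},\quad
\LF_n=\sigma(A_j,\ell_j: j\leq n).
\end{displaymath}
The set $A=\overline{\bigcup_nA_n}$ is measurable with respect to $\LF_\infty=\bigvee_n\LF_n$. By
Theorem \ref{Thm TVS} and induction, we have the following Markov property.

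\smallskip
\noindent\textbf{(M)} \textit{Given $\LF_n$, the field $\Phi-\ell_n$ is a sum of independent GFFs
with $0$ boundary value in the holes of $A_n$. A hole with label $0$ keeps this label and meets
neither $A_{n+1}$ nor $A$. In a hole $O$ with label $b_n$, the sets $A_{n+1}$ and $A$ are the TVS
of levels $0,b_{n+1}$ and the FPS of level $0$ of $\Phi|_O$.}

\section{Estimates on hitting times and holes}
\label{Sec estimates}

\subsection{An estimate for the tail of the Brownian hitting time}

For $x\geq0$ and $s\in\R$, let $U(x,s)=\PP_x(T_0>s)$. By the reflection principle, for $s>0$,
\begin{equation}
\label{Eq U}
U(x,s)=\sqrt{\frac2\pi}\int_0^{x/\sqrt s}e^{-y^2/2}\,dy=\sum_{k\geq0}a_k\frac{x^{2k+1}}{s^{k+1/2}},
\qquad
a_k=\frac1{\sqrt{2\pi}}\,\frac{(-1)^k}{2^kk!(k+1/2)}.
\end{equation}

\begin{lemma}
\label{Lem Taylor}
Let $N\geq0$. For $t>0$, $x\geq0$ and $u\in\R$, set
\begin{displaymath}
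F_t(x,u)=U(x,t-u)-\sum_{k=0}^Na_k\frac{Q_{2k+1}(x,u)}{t^{k+1/2}}.
\end{displaymath}
Then $|F_t(x,u)|\leq C_N\big((x^2+|u|)/t\big)^{N+3/2}$, where $C_N$ depends only on $N$.
\end{lemma}

\begin{proof}
Since $F_t(x,u)=F_1(x/\sqrt t,u/t)$, we may take $t=1$. For $x^2+|u|\geq1/2$, the bound follows from
$0\leq U\leq1$ and $|Q_m(x,u)|\leq C(x^2+|u|)^{m/2}$.

By \eqref{Eq U}, $F_1$ extends to a smooth function on $\R\times(-1,1)$, which satisfies
$\partial_uF_1=-\frac12\partial_x^2F_1$ and $F_1(x,0)=O(x^{2N+3})$. Hence
\begin{displaymath}
\partial_x^i\partial_u^jF_1(0,0)=(-1/2)^j\,\partial_x^{i+2j}F_1(0,0)=0
\qquad\text{whenever } i+2j\leq2N+2.
\end{displaymath}
So $\delta\mapsto F_1(\delta x_0,\delta^2u_0)$ vanishes at $\delta=0$ together with its first
$2N+2$ derivatives. Taylor's formula bounds it by $C\delta^{2N+3}$, uniformly in $\delta\in[0,1]$
and $x_0^2+|u_0|=1/2$. This covers the region $x^2+|u|\leq1/2$.
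\end{proof}

\subsection{An estimate for the probability of sharing a hole}

Fix $z\neq w$ in $D$. For $n\geq1$, let $E_n=E_n(z,w)$ be the event that $z$ and $w$ lie in the
same hole of $A_n$ and that its label is $b_n$. Let $E_0$ be the sure event. By (M), the events
$E_n$ decrease.

\begin{lemma}
\label{Lem hole}
Let $L=\lceil G_D(z,w)/(2\lambda^2)\rceil$. Then $\PP(E_n)\leq2^{1-n/L}$ for every $n\geq0$.
\end{lemma}

\begin{proof}
Let $n\geq1$. Condition on $\LF_n$, work on $E_n$, and call $O$ the hole containing $z$ and $w$.
Let $B$ be the TVS of levels $b_n\pm2\lambda$ of $\Phi|_O$, and write its label function as
$b_n+h$. In $O$, the field $\Phi-b_n$ is the sum of $h$ and of a conditional GFF on $O\setminus B$.
Taking covariances gives
\begin{displaymath}
G_O(z,w)=\E\big[h(z)h(w)\,\big|\,\LF_n\big]+\E\big[G_{O\setminus B}(z,w)\,\big|\,\LF_n\big].
\end{displaymath}
(Mollify at $z$ and $w$ and use dominated convergence: $|h|\leq2\lambda$ and
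$G_{O\setminus B}\leq G_O$.) By Theorem \ref{Thm TVS} (3), the first term is $4\lambda^2$ times the
conditional probability that $z$ and $w$ share a hole of $B$. Since
$[b_n-2\lambda,b_n+2\lambda]\subset[0,b_{n+1}]$, we have $B\subset A_{n+1}$. So the first term is
at least $4\lambda^2\PP(E_{n+1}|\LF_n)$, and
$G_{O\setminus B}(z,w)\geq G_{D\setminus A_{n+1}}(z,w)$. With
$g_n=\E[\ind_{E_n}G_{D\setminus A_n}(z,w)]$, we get
\begin{displaymath}
4\lambda^2\,\PP(E_{n+1})\leq g_n-g_{n+1}.
\end{displaymath}
Summing $L$ consecutive such inequalities,
\begin{displaymath}
4\lambda^2L\,\PP(E_{n+L})\leq g_n\leq G_D(z,w)\,\PP(E_n)\leq2\lambda^2L\,\PP(E_n).
\end{displaymath}
Thus $\PP(E_{n+L})\leq\PP(E_n)/2$, and $\PP(E_n)\leq2^{-\lfloor(n-1)/L\rfloor}\leq2^{1-n/L}$. The
case $n=0$ is trivial.
\end{proof}

\section{Asymptotic expansion of the neighborhoods of first passage sets}
\label{Sec expansion}

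\subsection{Presentation of the expansion}
\label{Subsec pres}

Besides $\Ns_\varepsilon(A)$, consider
$\widetilde\Ns_\varepsilon(A)=\{z\in D\setminus A\mid\CR(z,D\setminus A)<\varepsilon\}$ and the
fields
\begin{displaymath}
\tilde\psi_{2k+1,A}=\sum_{j=0}^k\frac{(2k+1)!}{2^jj!(2(k-j)+1)!}
\Big(\frac1{2\pi}\log\CR(z,D)\Big)^j\psi_{2(k-j)+1,A}.
\end{displaymath}
The coefficients $a_k$ are those of \eqref{Eq U}.

\begin{thm}[{Lupu \cite[Theorem 5.1]{Lupu}}]
\label{Thm main}
Let $N\geq0$ and $\eta>0$, and write $t=\frac1{2\pi}|\log\varepsilon|$. As $\varepsilon\to0$, the
following holds, with errors measured in $L^2(d\PP,\sigma(\Phi),H^{-\eta}(\C))$.
\begin{enumerate}
\item We have
\begin{displaymath}
\ind_{\Ns_\varepsilon(A)}=\sum_{k=0}^Na_k\frac{\psi_{2k+1,A}}{t^{k+1/2}}+O(t^{-(N+3/2)}).
\end{displaymath}
\item For every deterministic $f_0\in\mathcal C_c^\infty(D)$,
\begin{displaymath}
f_0\ind_{\widetilde\Ns_\varepsilon(A)}
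=\sum_{k=0}^Na_k\frac{f_0\,\tilde\psi_{2k+1,A}}{t^{k+1/2}}+O(t^{-(N+3/2)}).
\end{displaymath}
\item The expansion in (2) holds without the factor $f_0$, provided that, as $r\to0$,
\begin{equation}
\label{Eq boundary}
\operatorname{Leb}(\{z\in D\mid d(z,\partial D)<r\})=o(|\log r|^{-\beta})
\quad\text{for every }\beta>0.
\end{equation}
\end{enumerate}
\end{thm}

In \cite{Lupu} the error is written $o(t^{-(N+1/2)})$; as $N$ is arbitrary, the two formulations
are equivalent. We treat the three parts at once. For a deterministic real function
$\theta\in\LL$ and for $m$ odd, define through \eqref{Eq weighted}
\begin{displaymath}
\Psi^\theta_m=\sum_{0\leq j\leq m/2}c_{m,j}\,\theta^j\wick{\Phi^{m-2j}},
\qquad
\psi^\theta_m=\E[\Psi_m^\theta|A]=\sum_{0\leq j\leq m/2}c_{m,j}\,\theta^j\psi_{m-2j,A}.
\end{displaymath}
By \eqref{Eq change var}, $\Psi_m^\theta$ is the Wick power renormalized with a variance shifted
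by $\theta$.

\begin{prop}
\label{Prop main}
Let $\theta\in\LL$ and $N\geq0$. There is a constant $C=C(D,v,\eta,N,\theta)$ such that for every
$t>0$,
\begin{displaymath}
\Big\Vert\ind_{\{V_A+\theta>t\}}-\sum_{k=0}^Na_k\frac{\psi^\theta_{2k+1}}{t^{k+1/2}}\Big\Vert_{\LH}
\leq C\,t^{-(N+3/2)}.
\end{displaymath}
\end{prop}

\subsection{Conditioning on two-valued sets}

\begin{lemma}
\label{Lem cond}
Let $n\geq1$. For every $z\in D$,
\begin{equation}
\label{Eq exp moment}
\E\big[e^{V_n(z)/(2b_n^2)}\big]\leq2.
\end{equation}
Moreover, for $\theta\in\LL$, $t>0$ and $m$ odd, the following identities hold between functions
on $D$:
\begin{equation}
\label{Eq cond}
\E\big[\ind_{\{V_A+\theta>t\}}\big|\LF_n\big]=U(\ell_n,t-V_n-\theta),
\qquad
\E\big[\Psi_m^\theta\big|\LF_n\big]=Q_m(\ell_n,V_n+\theta).
\end{equation}
\end{lemma}

\begin{proof}
By (M) and Theorem \ref{Thm FPS}, the conditional law of $V_A(z)-V_n(z)$ given $\LF_n$ is that of
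$T_0$ under $\PP_{\ell_n(z)}$. (Both variables vanish if $\ell_n(z)=0$.) This is the first
identity in \eqref{Eq cond}.

Given $\LF_n$, the variable $\Phi_r(z)$ is Gaussian with mean $\ell_{n,r}(z)$ and variance
$\Var\Phi_r(z)-V_{n,r}(z)$, where
\begin{displaymath}
\ell_{n,r}=\ell_n*\rho_r\in[0,b_n],
\qquad
V_{n,r}(z)=\big((G_D-G_{D\setminus A_n})*(\rho_r\otimes\rho_r)\big)(z,z)\geq0.
\end{displaymath}
For $z\in D$, a.s.\ $z\notin A_n$, and so $(\ell_{n,r}(z),V_{n,r}(z))\to(\ell_n(z),V_n(z))$ as
$r\to0$. Computing $\E[\cos(\Phi_r(z)/b_n)]$ directly, and then by conditioning on $\LF_n$, we find
\begin{displaymath}
\E\big[\cos(\ell_{n,r}(z)/b_n)\,e^{V_{n,r}(z)/(2b_n^2)}\big]=\cos\big(\E[\Phi_r(z)]/b_n\big)\leq1.
\end{displaymath}
The cosine on the left is at least $\cos1>1/2$. So $\E[e^{V_{n,r}(z)/(2b_n^2)}]\leq2$ for all $z$
and $r$, and Fatou's lemma gives \eqref{Eq exp moment}.

By \eqref{Eq change var}, $\E[\wick{\Phi_r^m}|\LF_n]=Q_m(\ell_{n,r},V_{n,r})$. The bound just
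obtained shows that, as $r\to0$, this converges to $Q_m(\ell_n,V_n)$ in
$L^p(d\PP\otimes\ind_Dd^2z)$ for every finite $p$. With \eqref{Eq weighted}, we obtain
$\E[g\wick{\Phi^m}|\LF_n]=g\,Q_m(\ell_n,V_n)$ for every $g\in\LL$ and $m\geq1$. The second identity
in \eqref{Eq cond} now follows from \eqref{Eq change var}.
\end{proof}

\subsection{Bounding the error term}

\begin{proof}[Proof of Proposition \ref{Prop main}]
Write $q=N+3/2$. Constants $C$ below do not depend on $t$, $n$, $z$ or $w$. The field to be bounded
is $\E[X|A]$, where
\begin{displaymath}
X=\ind_{\{V_A+\theta>t\}}-\sum_{k=0}^Na_k\frac{\Psi^\theta_{2k+1}}{t^{k+1/2}}\in\LH .
\end{displaymath}
Set $M_n=\E[X|\LF_n]$ for $n\geq1$, $M_0=0$, and $\Delta_n=M_{n+1}-M_n$. Conditional expectations
are orthogonal projections in $\LH$, and $A$ is $\LF_\infty$-measurable. Therefore
\begin{equation}
\label{Eq Pythagoras}
\big\Vert\E[X|A]\big\Vert_{\LH}^2\leq\big\Vert\E[X|\LF_\infty]\big\Vert_{\LH}^2
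=\sum_{n\geq0}\Vert\Delta_n\Vert_{\LH}^2 .
\end{equation}

By \eqref{Eq cond}, for $n\geq1$ the field $M_n$ is the function $F_t(\ell_n,V_n+\theta)$ on $D$.
Now $0\leq\ell_n\leq b_n\leq Cn$, and by \eqref{Eq exp moment} the moments of $V_n(z)/b_n^2$ are
bounded uniformly in $n$ and $z$. Lemma \ref{Lem Taylor} thus gives, for $n\geq0$,
\begin{equation}
\label{Eq one point}
\E[\Delta_n(z)^4]^{1/4}\leq C\,t^{-q}(n+1)^{2q}(1+|\theta(z)|)^q.
\end{equation}
In particular $M_n\in L^2(d\PP\otimes d^2z)$, and the martingale property in $\LH$ implies that
$\E[\Delta_n(z)|\LF_n]=0$ for $n\geq1$ and almost every $z$.

Take two distinct such points $z,w$, and $n\geq1$. We claim that
$\E[\Delta_n(z)\Delta_n(w)|\LF_n]=0$ outside $E_n$. Indeed, if $z$ and $w$ share a hole with label
$0$, then $\Delta_n(z)=0$ by (M). If they lie in different holes, then by (M) the variables
$\Delta_n(z)$ and $\Delta_n(w)$ are conditionally independent, and they are conditionally centered.
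Hence, for every $n\geq0$,
\begin{displaymath}
\big|\E[\Delta_n(z)\Delta_n(w)]\big|=\big|\E[\ind_{E_n}\Delta_n(z)\Delta_n(w)]\big|
\leq\E[\Delta_n(z)^4]^{1/4}\,\E[\Delta_n(w)^4]^{1/4}\,\PP(E_n)^{1/2}.
\end{displaymath}
By Lemma \ref{Lem hole},
\begin{displaymath}
\sum_{n\geq0}(n+1)^{4q}\,\PP(E_n)^{1/2}\leq CL^{4q+1}\leq C(1+G_D(z,w))^{4q+1}.
\end{displaymath}
Combining the last two displays with \eqref{Eq one point} and \eqref{Eq kernel}, we bound the
right-hand side of \eqref{Eq Pythagoras} by
\begin{displaymath}
C\,t^{-2q}\int_{D^2}(1+|\theta(z)|)^q(1+|\theta(w)|)^q\,(1+G_D(z,w))^{4q+1}\,
\LK_\eta(z-w)\,d^2z\,d^2w .
\end{displaymath}
The integral is finite by \eqref{Eq Holder}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm main}}

Let $\varepsilon\in(0,1)$. Since $\Ns_\varepsilon(A)=\{V_A>t\}$, part (1) is Proposition
\ref{Prop main} with $\theta=0$.

For the other parts, put $\tilde\theta(z)=-\frac1{2\pi}\log\CR(z,D)$, a smooth function on $D$.
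Then $\widetilde\Ns_\varepsilon(A)=\{V_A+\tilde\theta>t\}$, and $\tilde\psi_{2k+1,A}$ is given by
the formula for $\psi^\theta_{2k+1}$ with $\theta=\tilde\theta$. For part (2), take
$\chi\in\mathcal C_c^\infty(D)$ equal to $1$ on the support of $f_0$, and apply Proposition
\ref{Prop main} with $\theta=\chi\tilde\theta$. Then multiply by $f_0$, which is a bounded operator
on $H^{-\eta}(\C)$. For part (3), recall that $d(z,\partial D)\leq\CR(z,D)\leq\diam(D)$. So
\eqref{Eq boundary} gives $\operatorname{Leb}(\{|\tilde\theta|>s\})=o(s^{-\beta})$ as
$s\to+\infty$, for every $\beta>0$. Hence $\tilde\theta\in\LL$, and Proposition \ref{Prop main}
applies with $\theta=\tilde\theta$. \qed

\begin{thebibliography}{MWW15}

\bibitem[ALS20a]{ALS1}
Juhan Aru, Titus Lupu, and Avelio Sep\'ulveda.
First passage sets of the 2D continuum Gaussian free field.
{\em Probability Theory and Related Fields}, 176:1303--1355, 2020.

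\bibitem[ALS20b]{ALS2}
Juhan Aru, Titus Lupu, and Avelio Sep\'ulveda.
The first passage sets of the 2D Gaussian free field: convergence and isomorphisms.
{\em Communications in Mathematical Physics}, 375:1885--1929, 2020.

\bibitem[ALS22]{ALS3}
Juhan Aru, Titus Lupu, and Avelio Sep\'ulveda.
Extremal distance and conformal radius of a CLE$_4$ loop.
{\em The Annals of Probability}, 50(2):509--558, 2022.

\bibitem[AS61]{AS61}
Nachman Aronszajn and Kennan T. Smith.
Theory of Bessel potentials. I.
{\em Annales de l'Institut Fourier}, 11:385--475, 1961.

\bibitem[AS18]{AS18}
Juhan Aru and Avelio Sep\'ulveda.
Two-valued local sets of the 2D continuum Gaussian free field: connectivity, labels, and induced
metrics.
{\em Electronic Journal of Probability}, 23:1--35, 2018.

\bibitem[ASW19]{ASW}
Juhan Aru, Avelio Sep\'ulveda, and Wendelin Werner.
On bounded-type thin local sets of the two-dimensional Gaussian free field.
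{\em Journal of the Institute of Mathematics of Jussieu}, 18(3):591--618, 2019.

\bibitem[LG90]{LeGall}
Jean-Fran\c{c}ois Le Gall.
Wiener sausage and self-intersection local times.
{\em Journal of Functional Analysis}, 88(2):299--341, 1990.

\bibitem[Lup25]{Lupu}
Titus Lupu.
Relation between Wick powers and excursion clusters of the 2D GFF.
arXiv:2509.01797, 2025.

\bibitem[MWW15]{MWW}
Jason Miller, Samuel S. Watson, and David B. Wilson.
The conformal loop ensemble nesting field.
{\em Probability Theory and Related Fields}, 163:769--801, 2015.

\bibitem[RW59]{RW}
Paul C. Rosenbloom and David V. Widder.
Expansions in terms of heat polynomials and associated functions.
{\em Transactions of the American Mathematical Society}, 92:220--266, 1959.

\bibitem[Sim74]{Simon}
Barry Simon.
{\em The $P(\phi)_2$ Euclidean (quantum) field theory}.
Princeton University Press, 1974.

\bibitem[SSV22]{SSV}
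Lukas Schoug, Avelio Sep\'ulveda, and Fredrik Viklund.
Dimensions of two-valued sets via imaginary chaos.
{\em International Mathematics Research Notices}, 2022(5):3219--3261, 2022.

\end{thebibliography}

\end{document}
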